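\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\tw}{\tilde w}
\newcommand{\Target}{\mathsf{Target}}

\begin{document}

\title{Optimal regret for the MNL-bandit at every capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax regret of dynamic assortment selection under the multinomial logit model, with $N\ge2$ items, at most $K$ items per assortment and $T$ customers. Up to universal constants it equals
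\[
\sqrt T+\frac{N-K}{N}\min\Big\{T,\ \sqrt{NT\log\tfrac{eN}{N-K}}\Big\}.
\]
This answers two questions of Chen and Wang (2018): it removes the logarithmic gap between the known bounds, and it describes the regret for $K\ge N/2$. The upper bound holds for arbitrarily large preference weights. The same method gives regret $O(\sqrt{NT})$ for every downward-closed family of assortments. Our policy uses the fact that the optimal revenue, like the optimal F-score in classification, is a threshold solving a fixed-point equation. This equation is sensitive only to an average of the estimation errors.
\end{abstract}

\section{Introduction}

A seller shows each arriving customer a subset of a catalogue, and the customer buys one of the displayed items or leaves. When choices follow a multinomial logit (MNL) model with unknown parameters, the problem of maximizing revenue is called the MNL-bandit. It is the standard model of learning in assortment planning \cite{RSS10,SZ13,AAGZ17,AAGZ19}.

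Its worst-case regret is known in two situations. If at most a quarter of the $N$ items can be shown, and no item is more attractive than leaving, the regret is $\sqrt{NT}$ up to a logarithmic factor \cite{AAGZ19,CW18}. If all items can be shown, it is of order $\sqrt T$ \cite{CWZ21}. In this work we find the exact order of the regret for every capacity, with no restriction on the parameters. We do so by carrying over to a sequential problem an idea from Chzhen's analysis of F-score classification \cite{Chzhen19}.

\section{The problem formulation}

We write $[N]=\{1,\dots,N\}$, $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $a_+=a\vee0$. For $x\in\mathbb R^N$ and $S\subseteq[N]$ we put $x(S)=\sum_{i\in S}x_i$. Logarithms are natural.

Item $i\in[N]$ has a known revenue $r_i\in[0,1]$ and an unknown weight $v_i\in[0,\infty)$. The index $0$ stands for leaving without a purchase, with $r_0=0$ and $v_0=1$. The seller is given a family $\cS$ of feasible subsets of $[N]$.

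\begin{assumption}[Downward closure]\label{ass:closed}
The family $\cS$ contains all singletons, and every subset of a member of $\cS$ belongs to $\cS$.\footnote{If the empty assortment is forbidden, one can show any singleton instead and report a no-purchase to the policy. This can only increase the revenue.}
\end{assumption}

This assumption is in force throughout. The main example is the capacity constraint $\cS_K=\{S:|S|\le K\}$ with $1\le K\le N$.

At each time $t\le T$ a policy $\pi$ selects $S_t\in\cS$, using past observations and possibly its own randomness. It then observes a choice $i_t$, which equals $i\in S_t\cup\{0\}$ with conditional probability $v_i/(1+v(S_t))$. The expected revenue of an assortment, the optimal revenue and the regret are
\[
R(S)=\frac{\sum_{i\in S}r_iv_i}{1+v(S)},\qquad \theta^*=\max_{S\in\cS}R(S),\qquad
\Reg_T(\pi)=\E\sum_{t=1}^T\big(\theta^*-R(S_t)\big)=\E\sum_{t=1}^T(\theta^*-r_{i_t}).
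\]
For $\cS=\cS_K$ the minimax regret is
\[
\mathfrak R(N,K,T)=\sup_{r\in[0,1]^N}\ \inf_\pi\ \sup_{v\in[0,\infty)^N}\Reg_T(\pi).
\]

Given a level $y\in[0,1]$, we call $w_i=v_i(r_i-y)_+$ the \emph{score} of item $i$. The following linearization of the ratio $R$ is classical \cite{Dink67,RSS10}.

\begin{lemma}\label{lem:fixed}
For every $y\in[0,1]$ we have $y\le\theta^*$ if and only if $\max_{S\in\cS}w(S)\ge y$. Moreover, $\theta^*$ is the only solution in $[0,1]$ of
\begin{equation}\label{eq:fixed}
\theta=\max_{S\in\cS}\sum_{i\in S}v_i(r_i-\theta)_+.
\end{equation}
\end{lemma}

Scores can be sampled with the epochs of \cite{AAGZ19}. An \emph{epoch on $A\in\cS$ at level $y$} offers the set $\{i\in A:r_i>y\}$ to successive customers, up to and including the first one who buys nothing. For $i\in A$, the \emph{observation} $X_i$ is $(r_i-y)_+$ times the number of purchases of $i$ in the epoch.

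\begin{lemma}\label{lem:epoch}
At a fixed level, the law of $X_i$ is the same for all $A\ni i$. For every $B\subseteq A$,
\[
\E X(B)=w(B),\qquad \mathrm{Var}\,X(B)\le w(B)+w(B)^2.
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:basic}.

Equation \eqref{eq:fixed} has the same form as the equation $\theta\,\Prob(Y=1)=\E(\eta(X)-\theta)_+$ for the optimal F-score, where $\eta$ is the regression function. Chzhen \cite[Lemma 2]{Chzhen19} showed that the error in the root of the latter equation is controlled by an integrated estimation error, so that no uniform accuracy is needed. We apply this principle to three questions.
\begin{itemize}
\item[Q1.] Is the logarithmic factor in the known upper bounds necessary?
\item[Q2.] What is the regret for $N/2\le K<N$, and where does it pass from $\sqrt{NT}$ to $\sqrt T$?
\item[Q3.] Does the problem become harder without the usual assumption $\max_iv_i\le1$?
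\end{itemize}
Q1 and Q2 are posed as open problems in \cite[Section 1]{CW18}. Removing the assumption in Q3 is one of the aims of \cite{SG24}.

\section{Related works and contributions}

Early policies \cite{RSS10,SZ13} require a gap between the best and the second best assortment. For $\max_iv_i\le1$, Agrawal, Avadhanula, Goyal and Zeevi \cite{AAGZ19} proved a gap-free bound with leading term $\sqrt{NT\log(NT)}$; see also \cite{AAGZ17} and the bound $O(\sqrt{NT\log T})$ in \cite{DLZZ20}. Chen and Wang \cite{CW18} proved a lower bound of order $T\wedge\sqrt{NT}$ for $K\le N/4$, and Peeters and den Boer \cite{PdB22} obtained the order $\sqrt{NT}$ for arbitrary revenue vectors. Chen, Wang and Zhou \cite{CWZ21} showed that the regret is of order $\sqrt T$ for $K=N$. Recent work on extensions of the model \cite{CDLZ26,ZHSBZ26} still gives the rate $\sqrt{NT}$ only up to logarithms. Our contributions are the following.

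\begin{itemize}
\item We prove that the regret is $O(\sqrt{NT})$, with a universal constant, for all weights and every downward-closed family. The answers to Q1 and Q3 are therefore negative. For weights bounded by $v_{\max}\ge1$, the best previous bound that we know of is $O(\sqrt{(v_{\max}\wedge N)NT}\log T)$ as $T\to\infty$, due to Saha and Gaillard \cite{SG24}. For large weights we gain a factor $\sqrt N\log T$.

\item We answer Q2 by upper and lower bounds that match for all $N\ge2$, $K$ and $T$. For long horizons the rate is $\sqrt T\,\big(1+(N-K)\sqrt{\log(eN/(N-K))/N}\big)$. A similar dependence on $N-K$ is known for linear problems in which $K$ of $N$ arms are played \cite{KWK10,ZLW19}. In those problems the objective is a sum of bounded losses, and the factor $N^{-1/2}$ is absent. Our lower bound uses standard tools, and we claim no novelty for it when $K/N$ stays below $1/2$ or when $K=N$.

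\item Our policy searches for $\theta^*$ by running an index rule at fixed levels. Trisection on revenue levels with adaptive confidence is due to \cite{CWZ21}. Its combination with upper confidence bounds at a fixed level is due to Dong, Li, Zhang and Zhou \cite{DLZZ20}, who used it to reduce switching costs. The new ingredient is the guarantee at a fixed level (Lemma~\ref{lem:target}), whose proof never requires all confidence bounds to hold together. The index takes its confidence levels from MOSS \cite{AB09} and is a minimum of linear boundaries, as in \cite{HRMS21}.
\end{itemize}

Section~\ref{sec:main} describes the policy. Section~\ref{sec:upper} gives its guarantees and Section~\ref{sec:lower} shows that they are optimal. Complete proofs are in the appendices.

\section{Main results}\label{sec:main}

The policy calls one routine repeatedly. This routine begins by exploring a fixed list of assortments.

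\begin{definition}
A \emph{design} is a list of at most $2N$ members of $\cS$, repetitions allowed, with the following property. If $\kappa_i$ is the number of entries containing $i$, then $\sum_{i\in S}1/\kappa_i\le1$ for all $S\in\cS$.
\end{definition}

A design always exists (Appendix~\ref{app:basic}). We treat two settings together, using a parameter $q$.
\begin{itemize}
\item[(G)] The family $\cS$ is arbitrary. We put $q=1$ and take any design.
\item[(C)] $\cS=\cS_K$. We put $q=1-K/N$ and take as design the $N$ cyclic intervals of length $K$, so that $\kappa_i=K$.
\end{itemize}
Let $\ell=\lceil\log(e/q)\rceil$, with $\ell=1$ if $q=0$, and define
\[
\Gamma(n)=3\sqrt n+170\,q\,\big(n\wedge\sqrt{nN\ell}\big).
\]

\paragraph{The routine $\Target(y,n)$.}
Its aim is to earn $y$ per customer over $n$ customers. It plays epochs at level $y$ on sets $A_1,A_2,\dots$. At first it cycles through the design, starting from a uniformly random entry. If $n<4N\ell$, it does nothing else. Otherwise, let $J\ge1$ be the largest integer with $4^JN\ell\le n$, and put
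\begin{equation}\label{eq:param}
\epsilon_j=2^{-j},\qquad \ell_j=\ell+J-j,\qquad h_j=2\ell_j/\epsilon_j\qquad(1\le j\le J),\qquad \epsilon=\epsilon_J.
\end{equation}
With $\bar X_{i,s}$ the mean of the first $s$ observations of item $i$, define the index
\begin{equation}\label{eq:index}
U_i(s)=1\wedge\min_{1\le j\le J}\frac{\bar X_{i,s}+h_j/s}{1-\epsilon_j}.
\end{equation}
After $8\ell_1$ complete passes through the design, the routine chooses $A_k\in\cS$ to maximize $\sum_{i\in A_k}U_i(s_{i,k})$. Here $s_{i,k}$ is the number of $k'<k$ with $i\in A_{k'}$. In setting (C) we always take $|A_k|=K$, so $A_k$ consists of the $K$ items of largest index.

The \emph{deficit} of the routine after its first $t$ customers is $D_t=\sum_{u\le t}(y-r_{i_u})$. A \emph{$(y,n,\delta)$-trial} runs a fresh copy of $\Target(y,n)$ on at most $n$ customers. It stops and \emph{fails} as soon as $D_t>n\delta$. If this does not happen for any $t\le n$, it \emph{passes}. A trial may end in the middle of an epoch.

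\paragraph{The policy $\hat\pi$.}
Put $(\alpha,\sigma)=(170q,\,3)$ if $T\le N\ell$, and $(\alpha,\sigma)=(0,\,3+170q\sqrt{N\ell})$ otherwise. Then
\begin{equation}\label{eq:alphasigma}
\Gamma(n)\le\alpha n+\sigma\sqrt n\quad\text{for all }n,\qquad\text{with equality for }n=T.
\end{equation}
Let $\Delta=64\,\Gamma(T)/T$, $\delta_j=\frac14(\frac34)^j$ and $H=\min\{j\ge0:\delta_j\le\Delta\}$. The policy has two steps.
\begin{enumerate}
\item \emph{Estimate the threshold.} Set $x_0=0$. For $j=0,\dots,H-1$, put $y_j=x_j+3\delta_j$ and $n_j=\lceil(16\sigma/\delta_j)^2\rceil$, and run $2(H-j)-1$ successive $(y_j,n_j,\delta_j)$-trials. Set $x_{j+1}=x_j+\delta_j$ if a majority pass, and $x_{j+1}=x_j$ otherwise. Finally put $\hat\theta=x_H$.
\item \emph{Use the estimate, and lower it after each failure.} For $f=0,1,2,\dots$, run a $((\hat\theta-f\Delta)_+,T,\Delta)$-trial. Stop when $T$ customers have been served in total.
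\end{enumerate}

\subsection{Upper bound}\label{sec:upper}

The first theorem concerns the estimated threshold and the second the regret. Both hold in settings (G) and (C), for all $T\ge1$, $r\in[0,1]^N$ and $v\in[0,\infty)^N$. We have not tried to optimize the constants.

\begin{theorem}\label{thm:threshold}
Step 1 uses fewer than $T$ customers, and $\E|\hat\theta-\theta^*|\le768\,\Gamma(T)/T$.
\end{theorem}

\begin{theorem}\label{thm:upper}
We have $\Reg_T(\hat\pi)\le5184\,\Gamma(T)$. In particular, there is a universal constant $C$ such that $\Reg_T(\hat\pi)\le C\sqrt{NT}$ in setting \textup{(G)}, and $\Reg_T(\hat\pi)\le C\,\psi(N,K,T)$ in setting \textup{(C)}, where
\[
\psi(N,K,T)=\sqrt T+\frac{N-K}{N}\Big(T\wedge\sqrt{NT\log\tfrac{eN}{N-K}}\Big)
\]
and the second term is zero for $K=N$.
\end{theorem}

The rate has the following regimes. If $K\le\gamma N$ for a fixed $\gamma<1$, it is of order $T\wedge\sqrt{NT}$, so there is no transition at $K=N/2$. As $K$ approaches $N$, it decreases almost linearly in $N-K$. For $T\ge N\log(eN)$, it is of order $\sqrt T$ exactly when $N-K=O(\sqrt{N/\log N})$. If $T$ is unknown, restarting the policy on periods of lengths $1,2,4,\dots$ changes only the constant $C$.

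Both theorems follow from the next lemma, proved in Appendix~\ref{app:target}.

\begin{lemma}\label{lem:target}
If $0\le y\le\theta^*$, then the deficit of $\Target(y,n)$ satisfies $\E\max_{0\le t\le n}D_t\le\Gamma(n)$.
\end{lemma}

We outline the argument. An epoch on $A$ adds $y-w(A)$ to the deficit in expectation, however long it lasts. Since $y\le1$, the scores may be truncated to $\tw_i=w_i\wedge1$. By Lemma~\ref{lem:epoch}, the noise is also controlled by the scores. This is why the size of the weights plays no role.

Let $A^*$ maximize $\tw(A)$ and put $\lambda=y/\tw(A^*)$. Lemma~\ref{lem:fixed} gives $\lambda\le1$. Let $\xi_i$ be the largest amount by which the index of item $i$ ever falls below $\tw_i$. Underestimation then costs at most
\[
\lambda\sum_{i\in A^*}\xi_i\quad\text{per epoch},\qquad\text{where}\quad\lambda\sum_{i\in A^*}\tw_i=y\le1.
\]
The cost is thus a weighted average of the relative errors $\xi_i/\tw_i$. This is our counterpart of \cite[Lemma 2]{Chzhen19}, and it removes the union bound over items. The index is tuned so that each relative error has mean $O(q\epsilon)$.

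Overestimation matters only for the items outside $A^*$, of which there are at most $qN$. It costs $O(q\epsilon)$ per epoch, plus $O(\ell/\epsilon)$ in total for each such item. The sum of all costs is $O(qn\epsilon+qN\ell/\epsilon)$, and our choice of $\epsilon$ balances the two terms.

Appendix~\ref{app:upper} derives the theorems from the lemma. A trial at a level above $\theta^*$ needs no guarantee, because it is stopped once its deficit is too large.

\subsection{Lower bound}\label{sec:lower}

The rate $\psi$ cannot be improved, even for bounded weights.

\begin{theorem}\label{thm:lower}
There is a universal $c>0$ with the following property. For all $N\ge2$, $1\le K\le N$ and $T\ge1$ there is $r\in[0,1]^N$ such that every policy $\pi$ for $\cS_K$ satisfies
\[
\sup_{v\in[0,1]^N}\Reg_T(\pi)\ge c\,\psi(N,K,T).
\]
\end{theorem}

\begin{corollary}
For all $N\ge2$, $1\le K\le N$ and $T\ge1$,
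\[
c\,\psi(N,K,T)\le\mathfrak R(N,K,T)\le C\,\psi(N,K,T).
\]
The same bounds hold if the weights are restricted to $[0,1]^N$.
\end{corollary}

Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}. The term $\sqrt T$ comes from a two-point argument, as in \cite{CWZ21}, and the case $K\le N/4$ follows \cite{CW18}. For $K>N/2$ we hide $N-K$ slightly less attractive items, which the seller must find in order to exclude them.

\section{Conclusion}

We have determined the minimax regret of the MNL-bandit up to universal constants, for every capacity and horizon. Large weights do not change its order, and the bound $O(\sqrt{NT})$ holds under any downward-closed constraint. Our policy discards its data between trials and its constants are large, so a practical policy with the same guarantee would be of interest. We also leave open the exact rate for a given family other than $\cS_K$.

\appendix

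\section{Threshold, epochs and designs}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
For every $S$,
\[
R(S)-y=\frac{\sum_{i\in S}v_i(r_i-y)-y}{1+v(S)}.
\]
By Assumption~\ref{ass:closed}, the maximum of the numerator over $\cS$ is $\max_{S\in\cS}w(S)-y$. This number is therefore positive, zero or negative together with $\theta^*-y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:epoch}]
Take independent Poisson processes of rate $v_i$ for the offered items and of rate $1$ for the index $0$. The labels of the successive points of their superposition are i.i.d.\ with the MNL law. The epoch ends at the first point $\zeta$ of process $0$, which is a standard exponential variable. Given $\zeta$, the purchase counts are independent Poisson variables with means $v_i\zeta$. Hence the law of $X_i$ does not depend on $A$, and
\[
\E[X(B)\mid\zeta]=\zeta w(B),\qquad \mathrm{Var}(X(B)\mid\zeta)=\zeta\sum_{i\in B}v_i(r_i-y)_+^2\le\zeta w(B).
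\]
The law of total variance completes the proof.
\end{proof}

\paragraph{Existence of a design.}
We use the argument of Kiefer and Wolfowitz \cite{KW60}. Let $x$ maximize $\sum_i\log x_i$ over the convex hull of the indicator vectors of members of $\cS$. This hull contains $(1/N,\dots,1/N)$, so all $x_i$ are positive. The derivative at $x$ in the direction of the indicator of $S\in\cS$ is nonpositive, which gives $\sum_{i\in S}1/x_i\le N$.

By Carath\'eodory's theorem, $x$ is a convex combination of $N+1$ indicators, with coefficients $p_1,\dots,p_{N+1}$. List the $k$-th of these sets $\lceil Np_k\rceil$ times. The list has fewer than $2N+1$ entries and $\kappa_i\ge Nx_i$, so it is a design.

\section{Proof of Lemma~\ref{lem:target}}\label{app:target}

We need one fact about random walks. The equality is Spitzer's and the inequality is Kingman's.

\begin{lemma}[\cite{Spitzer56,Kingman62}]\label{lem:walk}
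Let $(\Sigma_s)_{s\ge0}$ be a random walk with $\Sigma_0=0$, whose i.i.d.\ increments have mean $-a<0$ and variance $b<\infty$. Then
\[
\sum_{s\ge1}\frac{\E(\Sigma_s)_+}{s}=\E\sup_{s\ge0}\Sigma_s\le\frac{b}{2a}.
\]
\end{lemma}

We first study the index of a single item.

\begin{lemma}\label{lem:index}
Let $X_1,X_2,\dots$ be i.i.d.\ and nonnegative, with mean $w$ and variance at most $w+w^2$. Let $\tw=w\wedge1$ and $\kappa\ge1$, and define $U(s)$ by \eqref{eq:param} and \eqref{eq:index}. Then
\begin{align}
\E\sup_{s\ge1}\big(\tw-U(s)\big)_+&\le8\epsilon e^{-\ell}\tw,\label{eq:under}\\
\E\sum_{s\ge8\ell_1\kappa}\big(U(s)-\tw-6\epsilon(\tw+1/\kappa)\big)_+&\le98\,\ell/\epsilon.\label{eq:over}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:under} we may assume $w>0$. The variables $X'_s=X_s/(1\vee w)\le X_s$ have mean $\tw$ and second moment at most $3\tw$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, every $\delta>0$ satisfies
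\[
\E e^{-\delta X'_s/2}\le\exp\big(-\tfrac{\delta}{2}\tw+\tfrac{3\delta^2}{8}\tw\big)\le\exp\big(-\tfrac\delta2(1-\delta)\tw\big).
\]
So $\exp\big(\frac\delta2\sum_{u\le s}((1-\delta)\tw-X'_u)\big)$ is a nonnegative supermartingale starting from $1$. Put
\[
\eta_j=\sup_{s\ge1}\Big(1-\frac{\bar X_s+h_j/s}{\tw}\Big).
\]
If $\eta_j>\delta$, the supermartingale exceeds $e^{\delta h_j/2}$ at some time. Ville's maximal inequality gives $\Prob(\eta_j>\delta)\le e^{-\delta h_j/2}$. Integrating over $\delta\ge\epsilon_j$, we get
\[
\E(\eta_j-\epsilon_j)_+\le(2/h_j)e^{-\ell_j}\le\epsilon_je^{-\ell_j}.
\]
For all $s$ and $j$,
\[
\tw-\frac{\bar X_s+h_j/s}{1-\epsilon_j}\le\tw\,\frac{\eta_j-\epsilon_j}{1-\epsilon_j}\le2\tw(\eta_j-\epsilon_j)_+.
\]
As $\tw\le1$, the left side of \eqref{eq:under} is at most
\[
2\tw\sum_{j=1}^J\epsilon_je^{-\ell_j}\le2\tw\epsilon e^{-\ell}\sum_{k\ge0}(2/e)^k\le8\epsilon e^{-\ell}\tw.
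\]

For \eqref{eq:over} we may assume $w<1$, since otherwise $U(s)\le1=\tw$. Put
\[
\mu=w+1/\kappa,\qquad M_j=h_j/\epsilon_j,\qquad V_s=(\bar X_s-w-\epsilon\mu)_+.
\]
If $s\ge8\ell_1\kappa$, then $s\mu\ge8\ell_1=M_1$. Let $j=j(s)$ be the largest index in $[J]$ with $M_j\le s\mu$. Then $h_j/s\le\epsilon_j\mu$, and so
\[
U(s)\le\frac{w+\epsilon\mu+V_s+\epsilon_j\mu}{1-\epsilon_j}\le w+6\epsilon_j\mu+2V_s.
\]
The term of index $s$ in \eqref{eq:over} is thus at most $6\epsilon_{j(s)}\mu\,\ind{j(s)<J}+2V_s$. For $j<J$, at most $M_{j+1}/\mu$ values of $s$ have $j(s)=j$. The first parts therefore sum to at most
\[
6\sum_{j<J}\epsilon_jM_{j+1}\le12\sum_{j=1}^Jh_j\le\frac{24}{\epsilon}\sum_{k\ge0}(\ell+k)2^{-k}\le\frac{96\,\ell}{\epsilon}.
\]
Lemma~\ref{lem:walk}, applied to the increments $X_s-w-\epsilon\mu$, gives $\sum_s\E V_s\le(w+w^2)/(2\epsilon\mu)\le1/\epsilon$. This proves \eqref{eq:over}.
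\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:target}]
If $y=0$, the deficit is never positive, so assume $y>0$. Let the routine run for $n$ complete epochs. These contain its first $n$ customers. Put $g_k=(y-w(A_k))_+$.

\emph{From customers to epochs.}
Let $Y_k$ be the sum of the observations of epoch $k$. This epoch changes the deficit by $y-Y_k$. Every purchase decreases the deficit, because only items with $r_i>y$ are offered. Hence
\[
\max_{0\le t\le n}D_t\le\max_{0\le l\le n}\sum_{k\le l}(y-Y_k).
\]
Let $Y'_k=Y_k/(1\vee w(A_k))\le Y_k$. By Lemma~\ref{lem:epoch}, given the past and $A_k$, this variable has mean $w(A_k)\wedge1$ and variance at most $2$. Since $y\le1$,
\[
y-Y_k\le g_k+\big((w(A_k)\wedge1)-Y'_k\big).
\]
The terms in parentheses are martingale differences. Doob's $L^2$ inequality yields
\[
\E\max_{0\le t\le n}D_t\le2\sqrt{2n}+\E\sum_{k\le n}g_k.
\]
It remains to prove that
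\begin{equation}\label{eq:goal}
\E\sum_{k\le n}g_k\le170\,q\,\big(n\wedge\sqrt{nN\ell}\big).
\end{equation}

\emph{Normalization.}
Let $\tw_i=w_i\wedge1$, and let $A^*$ maximize $\tw(A)$ over $\cS$, with $|A^*|=K$ in setting (C). Put $W=\tw(A^*)$. Since $\tw(S)\ge w(S)\wedge1$ for all $S$, Lemma~\ref{lem:fixed} gives $W\ge y$. So $\lambda=y/W$ satisfies $\lambda\le1$ and $\lambda W\le1$. From $w(A_k)\ge\lambda\tw(A_k)$ and $\tw(A_k)\le W$ we get
\begin{equation}\label{eq:normal}
g_k\le\lambda\big(W-\tw(A_k)\big).
\end{equation}
If $q=0$, then $A_k=A^*=[N]$ and \eqref{eq:goal} holds. Assume now $q>0$. For all $A\in\cS$ we claim that
\begin{equation}\label{eq:outside}
|[N]\setminus A^*|\le qN,\qquad \tw(A\setminus A^*)\le2qW,\qquad\sum_{i\in A\setminus A^*}1/\kappa_i\le2q.
\end{equation}
In setting (G) this follows from the definitions. In setting (C) it holds because $|A\setminus A^*|\le K\wedge(N-K)\le2qK$, $\kappa_i=K$, and $\tw_i\le W/K$ for $i\notin A^*$.

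\emph{Epochs taken from the design.}
Each such epoch has $\E g_k\le q$. In setting (G) this is because $g_k\le1$. In setting (C), $A_k$ is a uniformly random cyclic interval, so $\E\tw(A_k)=(1-q)\tw([N])\ge(1-q)W$, and \eqref{eq:normal} applies.

If $n<4N\ell$, we obtain $\E\sum_kg_k\le qn\le2q(n\wedge\sqrt{nN\ell})$, which gives \eqref{eq:goal}. From now on let $n\ge4N\ell$. Since $\ell_1=\ell+J-1\le2^{J-1}\ell$, at most $16N\ell_1\le8N\ell/\epsilon$ epochs are taken from the design. They contribute at most $8qN\ell/\epsilon$.

\emph{Epochs chosen by the index.}
Fix an item $i$. The event $i\in A_k$ is decided before epoch $k$. On this event, the conditional law of the new observation of $i$ is always the same, by Lemma~\ref{lem:epoch}. The observations of $i$, continued by independent copies after epoch $n$, therefore form an i.i.d.\ sequence to which Lemma~\ref{lem:index} applies. We use no independence between items. Define
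\[
\xi_i=\sup_{s\ge1}\big(\tw_i-U_i(s)\big)_+,\qquad O_i(s)=\big(U_i(s)-\tw_i-6\epsilon(\tw_i+1/\kappa_i)\big)_+.
\]
By the choice of $A_k$, the sum of the current indices over $A^*\setminus A_k$ is at most their sum over $A_k\setminus A^*$. Therefore
\[
W-\tw(A_k)=\tw(A^*\setminus A_k)-\tw(A_k\setminus A^*)\le\xi(A^*)+\sum_{i\in A_k\setminus A^*}\big(U_i(s_{i,k})-\tw_i\big).
\]
Combining this with \eqref{eq:normal}, \eqref{eq:outside}, $\lambda\le1$ and $\lambda W\le1$, we find
\[
g_k\le\lambda\,\xi(A^*)+24q\epsilon+\sum_{i\in A_k\setminus A^*}O_i(s_{i,k}).
\]
By \eqref{eq:under} and $e^{-\ell}\le q$, the first term has mean at most $8q\epsilon\lambda W\le8q\epsilon$. For a given $i$, the counters $s_{i,k}$ of the epochs with $i\in A_k$ are distinct and at least $8\ell_1\kappa_i$. By \eqref{eq:over} and \eqref{eq:outside}, the last term, summed over $k$, has mean at most $98qN\ell/\epsilon$.

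Adding all contributions,
\[
\E\sum_{k\le n}g_k\le32\,qn\epsilon+106\,qN\ell/\epsilon.
\]
The definition of $J$ gives $\sqrt{N\ell/n}\le\epsilon\le2\sqrt{N\ell/n}$, so the right side is at most $170q\sqrt{nN\ell}$. As $\sqrt{nN\ell}\le n$, this is \eqref{eq:goal}.
\end{proof}

\section{Proof of the upper bound}\label{app:upper}

By \eqref{eq:alphasigma}, $\Delta=64(\alpha+\sigma/\sqrt T)$. Hence $\alpha\le\Delta/64$ and $\sigma^2\le T\Delta^2/4096$. For a stage $j<H$ of Step 1, write $L=H-j$. Then
\begin{equation}\label{eq:stage}
\delta_j>(4/3)^{L-1}\Delta,\qquad n_j\le257\,\sigma^2/\delta_j^2.
\end{equation}
We shall use the identity $\sum_{L\ge1}(2L-1)z^{L-1}=(1+z)/(1-z)^2$ for $0\le z<1$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By \eqref{eq:stage}, the number of customers in Step 1 is at most
\[
\frac{257\sigma^2}{\Delta^2}\sum_{L\ge1}(2L-1)\Big(\frac9{16}\Big)^{L-1}\le\frac{257}{4096}\cdot\frac{400}{49}\,T<T.
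\]

Condition on the history before stage $j$. The trials of this stage are then independent and identically distributed. We bound the probability of a wrong outcome in two cases.
\begin{itemize}
\item If $\theta^*\ge y_j$, then by Lemma~\ref{lem:target} and Markov's inequality a trial fails with probability at most
\[
\frac{\alpha n_j+\sigma\sqrt{n_j}}{n_j\delta_j}\le\frac1{64}+\frac1{16}<\frac18.
\]
\item If $\theta^*\le y_j-2\delta_j$, a trial that passes earns at least $n_j(y_j-\delta_j)\ge n_j(\theta^*+\delta_j)$. The martingale $\sum_t(r_{i_t}-R(S_t))$, summed over the trial, then ends at a value of at least $n_j\delta_j$. Its final variance is at most $n_j/4$. By Chebyshev's inequality, a trial passes with probability at most $1/(4n_j\delta_j^2)<1/8$.
\end{itemize}

The intervals $I_j=[x_j,x_j+4\delta_j]$ are nested, with $I_0=[0,1]$. If a majority of the trials fail, then $I_{j+1}$ is obtained from $I_j$ by removing the points above $y_j$. Otherwise it is obtained by removing the points below $y_j-2\delta_j$. So the event $E_j=\{\theta^*\in I_j\setminus I_{j+1}\}$ requires at least $L$ wrong outcomes among $2L-1$, and
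\[
\Prob(E_j)\le\binom{2L-1}{L}8^{-L}\le2^{-(H-j)}.
\]
For every $j\le H$ we have $|x_j-\theta^*|\le4\delta_j+\sum_{k<j}4\delta_k\mathbf 1_{E_k}$. Since $\delta_k2^{-(H-k)}=(2/3)^{H-k}\delta_H$, it follows that
\begin{equation}\label{eq:xj}
\E|x_j-\theta^*|\le4\delta_j+8\delta_H\le12\delta_j.
\end{equation}
For $j=H$ this gives $\E|\hat\theta-\theta^*|\le12\Delta=768\,\Gamma(T)/T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The deficit of a $(y,n,\delta)$-trial never exceeds $n\delta+1$, and all trials of the policy have $n\delta\ge1$. If such a trial serves $\tau$ customers, then on every sample path
\begin{equation}\label{eq:trial}
\sum_{t\text{ in the trial}}(\theta^*-r_{i_t})=\tau(\theta^*-y)+D_\tau\le\tau(\theta^*-y)_++2n\delta.
\end{equation}
This also holds for a trial that is interrupted by the horizon.

\emph{Step 1.}
Since $y_j\ge x_j$, \eqref{eq:xj} and \eqref{eq:trial} show that a trial of stage $j$ contributes at most $14n_j\delta_j$ in expectation. By \eqref{eq:stage}, the whole step contributes at most
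\[
\frac{14\cdot257\,\sigma^2}{\Delta}\sum_{L\ge1}(2L-1)\Big(\frac34\Big)^{L-1}\le\frac{14\cdot257\cdot28}{4096}\,T\Delta\le25\,T\Delta.
\]

\emph{Step 2.}
Let $F$ be the number of failed trials in this step, and let $f_0=\lceil|\hat\theta-\theta^*|/\Delta\rceil$. A trial that does not fail lasts until the horizon, so there are at most $F+1$ trials. A trial with $f\ge f_0$ has level at most $\theta^*$. By Lemma~\ref{lem:target}, it fails with conditional probability at most $\Gamma(T)/(T\Delta)=1/64$. Hence
\[
\E F\le\E f_0+\sum_{k\ge1}64^{-k}\le14.
\]
Every level $y$ used in this step satisfies $\theta^*-y\le|\hat\theta-\theta^*|+F\Delta$, and the trials serve at most $T$ customers in total. By \eqref{eq:trial}, the step contributes at most
\[
T\,\E\big[|\hat\theta-\theta^*|+F\Delta\big]+2T\Delta\,\E(F+1)\le56\,T\Delta.
\]

Altogether $\Reg_T(\hat\pi)\le81T\Delta=5184\,\Gamma(T)$. In setting (G), $\Gamma(T)\le173\sqrt{NT}$. In setting (C), we have $\ell\le2\log(e/q)$ whenever $q>0$, so $\Gamma(T)\le170\sqrt2\,\psi(N,K,T)$.
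\end{proof}

\section{Proof of the lower bound}\label{app:lower}

Fix a policy, and let $P_v$ be the law of the whole interaction under the weights $v$. Let $v$ and $v'$ have the same zero coordinates, which we omit from the sums below. By $\log x\le x-1$, the Kullback--Leibler divergence between their choice distributions on a set $S$ is
\[
\sum_{i\in S}\frac{v_i}{1+v(S)}\log\frac{v_i}{v'_i}+\log\frac{1+v'(S)}{1+v(S)}\le\frac1{1+v(S)}\sum_{i\in S}\frac{(v_i-v'_i)^2}{v'_i}.
\]
The chain rule then gives
\begin{equation}\label{eq:kl}
\KL(P_v\,\|\,P_{v'})\le\sum_i\frac{(v_i-v'_i)^2}{v'_i}\sum_{t=1}^TP_v(i\in S_t).
\end{equation}
We bound the regret from below by each term of $\psi$ separately.

\paragraph{The first term, for $K\ge2$.}
Let $\varepsilon=1/(2\sqrt T)$. Take $r_1=1$, $r_2=1/3$, $v^\pm_1=(1\pm\varepsilon)/2$ and $v^\pm_2=1$. All other revenues and weights are zero. We have
\[
R(\{1\})-R(\{1,2\})=\frac{2v_1-1}{3(1+v_1)(2+v_1)},
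\]
which is at least $\varepsilon/18$ under $v^+$ and at most $-\varepsilon/18$ under $v^-$. A set without item 1 earns at most $1/6$, while $R(\{1,2\})\ge7/27\ge1/6+\varepsilon/18$. So a round costs at least $\varepsilon/18$ if $2\in S_t$ under $v^+$, or if $2\notin S_t$ under $v^-$.

By \eqref{eq:kl}, $\KL(P_{v^-}\|P_{v^+})\le2T\varepsilon^2=1/2$. Pinsker's inequality gives $P_{v^+}(2\in S_t)+P_{v^-}(2\notin S_t)\ge1/2$ for every $t$. One of the two regrets is therefore at least $T\varepsilon/72=\sqrt T/144$.

\paragraph{The second term, for $K<N$.}
Let all revenues equal $1$, and put
\[
q=1-\frac KN,\qquad m=K\wedge(N-K),\qquad\nu=\frac1{2K},\qquad\varepsilon=\frac15\bigg(1\wedge\sqrt{\frac{N\log(e/q)}{3T}}\bigg).
\]
For $Z\subseteq[N]$, define $v^Z$ by $v^Z_i=\nu$ for $i\notin Z$. For $i\in Z$, put $v_i^Z=(1+\varepsilon)\nu$ if $K\le N/2$, and $v^Z_i=(1-\varepsilon)\nu$ if $K>N/2$.

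Complete $S_t$ by a fixed rule to a set $\bar S_t$ of size $K$. Let $Q_t=\bar S_t$ if $K\le N/2$, and $Q_t=[N]\setminus\bar S_t$ otherwise. Then $|Q_t|=m$. If $|Z|=m$, we have in both cases
\[
\max_{S\in\cS_K}v^Z(S)-v^Z(S_t)\ge\varepsilon\nu\,(m-|Z\cap Q_t|).
\]
Here $R(S)=v(S)/(1+v(S))$. Feasible sets have weight at most $1$, and $x/(1+x)$ has derivative at least $1/4$ on $[0,1]$.

Draw $Z$ uniformly among the sets of size $m$ and run the policy under $v^Z$. Draw $\tau$ uniformly from $[T]$, independently, and let $p=\E|Z\cap Q_\tau|/m$. Since $m/K\ge q$, the regret averaged over $Z$ is at least
\begin{equation}\label{eq:bayes}
\frac{T\varepsilon\nu m}{4}(1-p)\ge\frac{qT\varepsilon}{8}(1-p).
\end{equation}
We now show that $p\le3/4$.

\emph{Case $K\le N/4$.}
Let $I$ be a uniform element of $Z$, so that $p=\Prob(I\in Q_\tau)$. Let $p_0$ be the probability of the same event when the policy is run under $v^{Z\setminus\{I\}}$. In that experiment, given $Z\setminus\{I\}$, the item $I$ is uniform on $N-K+1$ items and independent of $Q_\tau$. Hence $p_0\le4K/(3N)\le1/3$. By \eqref{eq:kl} and $S_t\subseteq Q_t$,
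\[
\E\,\KL\big(P_{v^{Z\setminus\{I\}}}\,\|\,P_{v^Z}\big)\le\varepsilon^2\nu Tp_0\le\varepsilon^2T/N\le1/25,
\]
where we used $\log(e/q)\le3$. Pinsker's inequality gives $p\le1/3+1/\sqrt{50}<3/4$.

\emph{Case $K>N/4$.}
Let $\rho=m/N$, so that $\rho\le q\wedge\frac12$. We compare with the experiment, with expectation $\E_0$, in which $Z$ is drawn in the same way but the policy is run under $v^\emptyset$. There $Z$ is independent of $Q_\tau$, and $\Prob(B\subseteq Z)\le\rho^{|B|}$ for every fixed $B$. Therefore
\[
\E_0\,\rho^{-|Z\cap Q_\tau|}=\E_0\sum_{B\subseteq Q_\tau}(1/\rho-1)^{|B|}\ind{B\subseteq Z}\le(2-\rho)^m.
\]
By \eqref{eq:kl}, $\KL(P_{v^Z}\|P_{v^\emptyset})\le\varepsilon^2\nu mT$ for every $Z$. Apply the Donsker--Varadhan inequality $\E\phi\le\KL+\log\E_0e^\phi$ to the two joint laws, with $\phi=|Z\cap Q_\tau|\log(1/\rho)$. After division by $m$ it gives
\[
p\log(1/\rho)\le\varepsilon^2\nu T+\log(2-\rho).
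\]
The function $\rho^2(2-\rho)^3$ increases on $[0,1/2]$ and equals $27/32$ at $1/2$. Hence $\log(2-\rho)\le\frac23\log(1/\rho)$. Also $\nu\le2/N$ and $\log(e/q)\le3\log(1/\rho)$, so $\varepsilon^2\nu T\le\frac2{25}\log(1/\rho)$. Thus $p\le\frac23+\frac2{25}<\frac34$.

In both cases, \eqref{eq:bayes} shows that some $v^Z\in[0,1]^N$ has regret at least
\[
\frac{qT\varepsilon}{32}\ge\frac{q}{280}\Big(T\wedge\sqrt{NT\log(e/q)}\Big).
\]

For $2\le K<N$, choose the construction that corresponds to the larger term of $\psi$. For $K=N$, only the first term is present. For $K=1$ we have $q\ge1/2$, so the second term is at least $\sqrt T/2$ and the second construction suffices. This proves Theorem~\ref{thm:lower}.\qed

\end{document}
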